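\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ZK}{\mathrm{ZK}}
\newcommand{\dd}{\,d}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Strichartz estimates for third-order equations]{Sharp Strichartz estimates for orthonormal systems \\ and third-order dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal system exponent in the Strichartz estimates for orthonormal systems and Bessel families for every homogeneous third-order dispersive equation with nonsingular symbol, in every dimension $d\ge2$. For $d\ge4$ arbitrary real lower-order terms are allowed. In these dimensions the proof uses no $L^1\to L^\infty$ decay, and the estimates appear to be new even for a single function. We also find the optimal exponent for the Zakharov--Kuznetsov equation in all dimensions, which closes the gaps left for that equation by Ji, Xu and Zhang. The main tool is a scale-invariant Sobolev inequality whose weight is a negative power of the Hessian determinant of a cubic form.
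\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Phi$ be a real polynomial on $\R^d$, and let $U(t)=e^{it\Phi(D)}$ be the propagator of $i\partial_tu+\Phi(D)u=0$. The Strichartz estimate for one function \cite{Str,KT} reads
\begin{equation}\label{eq:single}
 \norm{U(t)f}_{L^{2p}_tL^{2q}_z}\lesssim\norm{f}_{L^2(\R^d)}.
\end{equation}
Its version for orthonormal systems $(f_j)_j$ is
\begin{equation}\label{eq:system}
 \Big\|\sum_j\lambda_j|U(t)f_j|^2\Big\|_{L^p_tL^q_z}\lesssim\norm{\lambda}_{\ell^\beta}.
\end{equation}
The case $\beta=1$ is equivalent to \eqref{eq:single}. The problem is to find the largest admissible \emph{system exponent} $\beta$.

For the Schr\"odinger equation this problem was posed and largely solved by Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS}. Sobolev data and other equations were treated in \cite{BHLNS,BLN}. Endpoint and critical cases were settled recently by Hadama--Toyoshima \cite{HT}, Gong \cite{Gong} and Gong--Hadama--Toyoshima \cite{GHT}.

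The general method starts from a dispersive estimate
$\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-h}$. On the line $1/p+h/q=h$ it gives at best $\beta=2q/(q+1)$. The known obstruction, valid for every nonconstant phase, is
\begin{equation}\label{eq:nec}
 \beta\le\min\{\beta_*(p,q),\,p\},\qquad \frac1{\beta_*(p,q)}:=\frac1{dp}+\frac1q ;
\end{equation}
see \cite{BLN,JXZ}. On that line, $\beta_*=2q/(q+1)$ for $q>1$ only if $h=d/2$. So there is a gap whenever the dispersion is degenerate. Bez--Kinoshita--Shiraki \cite{BKSh} drew attention to it for the wave equation. Ji--Xu--Zhang \cite{JXZ} met it for the Zakharov--Kuznetsov equation and left it open in all dimensions.

In this paper we close the gap for third-order equations with nonsingular symbol and for the Zakharov--Kuznetsov equation. The dispersive estimate is replaced by a Hilbert--Schmidt estimate, which can be proved even where the pointwise size of the fundamental solution is not understood.

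\subsection{Basic definitions}

We write $\Sch^\gamma$ for the Schatten classes, with the operator norm when $\gamma=\infty$. Functions are identified with multiplication operators. As in \cite{JXZ}, a family $f=(f_j)_j$ of unit vectors in $L^2(\R^d)$ is a \emph{Bessel family} if $\|\sum_jc_jf_j\|_2^2\le C\sum_j|c_j|^2$ for all finite sequences. The least such $C$ is denoted by $C_B(f)$. Orthonormal systems have $C_B(f)=1$.

For a real polynomial $\Phi$ of degree three, $\Phi_3$ denotes its homogeneous cubic part, and
\[
 H(\omega):=D^2\Phi_3(\omega),\qquad \omega\in\R^d.
\]
The symmetric matrix $H(\omega)$ depends linearly on $\omega$, and
\begin{equation}\label{eq:polar}
 \zeta^TH(\omega)\zeta=2\,\omega\cdot\nabla\Phi_3(\zeta),\qquad H(\zeta)\zeta=2\nabla\Phi_3(\zeta).
\end{equation}

\begin{definition}
The form $\Phi_3$ is \emph{nonsingular} if $\nabla\Phi_3$ has no zero in $\C^d\setminus\{0\}$.
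\end{definition}

Nonsingular forms make up the complement of an algebraic hypersurface in the space of cubic forms. The condition is not a curvature condition. For example, $\zeta_1^3+\dots+\zeta_d^3$ is nonsingular, and its Hessian has rank one on the coordinate axes.

The Zakharov--Kuznetsov equation $\partial_tu+\partial_x\Delta_zu=0$, where $z=(x,y)\in\R\times\R^{d-1}$, has the phase
\[
 \Phi_{\ZK}(\zeta)=\zeta_1|\zeta|^2
\]
and the propagator $U_{\ZK}(t)$. This form is nonsingular for $d=2$ and singular for $d\ge3$. We fix a real radial $\psi_0\in C_c^\infty(\{1/2<|\zeta|<2\})$ equal to $1$ for $3/4\le|\zeta|\le4/3$, and put $P_N=\psi_0(D/N)$.

\subsection{Main results}

Set
\[
 q_d:=\frac{d+2}{d-1}.
\]
On the scaling line $3/p+d/q=d$ we have $\beta_*(p,q)=3q/(q+2)$, and this equals $p$ exactly at $q=q_d$.

\begin{theorem}[Third-order equations]\label{thm:cubic}
Let $d\ge2$, and let $\Phi$ be a real polynomial of degree three with $\Phi_3$ nonsingular. Let $1<p,q<\infty$ satisfy
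\[
 \frac3p+\frac dq=d .
\]
If $d\le3$ and $q\ge4$, assume in addition that $\Phi=\Phi_3$. Then, for $\beta\ge1$, the estimate
\begin{equation}\label{eq:main}
 \Big\|\sum_j\lambda_j|U(t)f_j|^2\Big\|_{L^p_t(\R;L^q_z(\R^d))}
 \lesssim C_B(f)^{1-1/\beta}\norm{\lambda}_{\ell^\beta}
\end{equation}
holds for all Bessel families $f$ and all $\lambda\in\ell^\beta$ if and only if
\begin{equation}\label{eq:range}
 \begin{cases}
  \beta\le 3q/(q+2), & q<q_d,\\
  \beta<p, & q=q_d,\\
  \beta\le p, & q>q_d.
 \end{cases}
\end{equation}
The implicit constant does not depend on the lower-order terms of $\Phi$.
\end{theorem}

Taking $p=q$ gives a Stein--Tomas theorem in trace ideals for the graph of $\Phi$: the estimate \eqref{eq:system} holds in $L^{(d+3)/d}(\R^{1+d})$ with the optimal exponent $\beta=(d+3)/(d+1)$.

\begin{remark}[Endpoints]\label{rem:endpoints}
For $d\ge5$ the proof also gives the endpoint estimate
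\[
 \|U(t)f\|_{L^2_tL^{2d/(d-3)}_z}\lesssim\|f\|_2 .
\]
For $d=2$ and $\Phi=\Phi_3$ it gives \eqref{eq:main} at $(p,q)=(3/2,\infty)$ for all $\beta<3/2$.
\end{remark}

\begin{theorem}[ZK]\label{thm:ZK}
\emph{(i)} Let $d=2$ or $d=3$. Then the conclusion of Theorem~\ref{thm:cubic} holds for $U_{\ZK}(t)$.

\emph{(ii)} Let $d\ge3$, $1<p\le\infty$, $1\le q<\infty$ and $\beta\ge1$. The estimate
\begin{equation}\label{eq:ZK}
 \Big\|\sum_j\lambda_j|U_{\ZK}(t)P_Nf_j|^2\Big\|_{L^p_t(\R;L^q_z(\R^d))}
 \lesssim C_B(f)^{1-1/\beta}N^{d-\frac dq-\frac3p}\norm{\lambda}_{\ell^\beta}
\end{equation}
holds for all $N>0$, all Bessel families $f$ and all $\lambda\in\ell^\beta$ if and only if
\[
 \frac1p+\frac1q\le1\qquad\text{and}\qquad\beta\le\min\{\beta_*(p,q),\,p\}.
\]
\end{theorem}

\begin{remark}[Comparison with \cite{JXZ}]
For $d=2$, \cite[Theorem~1.6]{JXZ} gives $\beta\le2q/(q+1)$ for $q<7$ and $\beta<q/(q-3)$ for $7\le q<\infty$. Theorem~\ref{thm:ZK} raises the threshold at $q=4$, for instance, from $8/5$ to $2$.

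For $d\ge3$ and $1/p+1/q=1$, the same theorem of \cite{JXZ} gives $\beta\le2q/(q+1)$ for $q<3$ and $\beta<p$ for $q\ge3$. The optimal exponent is $\min\{dq/(q+d-1),\,p\}$, and it is attained. This answers the questions in \cite[Remark~1.7]{JXZ}.

When $d=3$ and $q=5/2$, the exponent $\beta=p=5/3$ is admissible with the projection $P_N$ and inadmissible without it.
\end{remark}

\begin{remark}[What is not proved]
We do not prove $L^1\to L^\infty$ decay for nonsingular forms when $d\ge4$. We do not classify singular cubic forms. The case $p=1$ in dimensions $d=3,4$, and the radial problem of \cite{JXZ}, are not treated.
\end{remark}

\subsection{Classical single-function results and the method}

Ben-Artzi--Koch--Saut \cite{BKS} found the dispersive estimates for third-order equations in two dimensions. For the Zakharov--Kuznetsov equation we refer to the account in \cite[\S1.3]{JXZ}. In higher dimensions the decay $|t|^{-d/3}$, and with it \eqref{eq:single}, is easy for sums of cubes. It also follows from stationary phase \cite{Lit} for nonsingular forms whose Hessian has rank at least $2d/3$ away from the origin. We know of no earlier proof of \eqref{eq:single} on the scaling line for an arbitrary nonsingular form with $d\ge4$.

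Our starting point is Weyl differencing. If $K_t$ is the fundamental solution of a third-order equation, then the Fourier transform of $|K_t|^2$ is a Gaussian integral, whose modulus is a multiple of $|\det (tH(\omega))|^{-1/2}$. This controls the Hilbert--Schmidt norm of $W_1U(t)W_2$ through a weighted Fourier inequality, which is Theorem~\ref{thm:sobolev} below.

Hilbert--Schmidt computations for densities appear in \cite{CHP,BBGNO}, and fixed-time Schatten bounds were already used in \cite{FLLS}. The algebraic fact behind Theorem~\ref{thm:sobolev} comes from Davenport's work on cubic forms \cite{Dav}. Rydin Myerson \cite{RM} used it for real forms to bound, with an $\varepsilon$-loss, the number of integer solutions of inequalities for $H(x)y$. We need a Fourier inequality with no loss, and we prove it by induction on the size of the matrix.

\subsection{Organization of the paper}

Section~\ref{sec:abstract} derives system estimates from Schatten bounds at a fixed time. Section~\ref{sec:cubic} proves the Sobolev inequality and Theorem~\ref{thm:cubic}. Section~\ref{sec:ZK} proves Theorem~\ref{thm:ZK}. Each of the last two sections ends with the necessary conditions.

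\section{Schatten duality and fixed-time transference}\label{sec:abstract}

From now on
\[
 r=p',\qquad s=q',\qquad\gamma=\beta'.
\]

\subsection{Duality principle}

We use the duality principle of \cite[Lemma~3]{FS} in the form given in \cite[Lemma~2.1]{JXZ}.

\begin{lemma}\label{lem:dual}
Let $1<p,q<\infty$ and $1\le\beta<\infty$, and let $E$ be a linear map from $L^2(\R^d)$ to measurable functions on $\R^{1+d}$. The estimate
\[
 \Big\|\sum_j\lambda_j|Ef_j|^2\Big\|_{L^p_tL^q_z}\le C\,C_B(f)^{1-1/\beta}\norm{\lambda}_{\ell^\beta}
\]
holds for all Bessel families if and only if
$\|E^*VE\|_{\Sch^\gamma}\le C\|V\|_{L^r_tL^s_z}$ for all $V$.
\end{lemma}

Given a real function $\psi\in C_c^\infty(\R^d)$, put
\[
 Ef(t)=U(t)\psi(D)f,\qquad S(t)=U(t)\psi(D)^2 .
\]
Then $EE^*$ has the operator-valued kernel $S(t-t')$. Writing $V=W^2$, we see that the system estimate for $E$ follows from
\begin{equation}\label{eq:goal}
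 \norm{WEE^*W}_{\Sch^\gamma}\lesssim\norm{W}_{L^{2r}_tL^{2s}_z}^2
\end{equation}
for bounded, compactly supported $W\ge0$.

\subsection{From fixed-time Schatten bounds to Strichartz estimates}

The next lemma is an operator-valued inequality of Russo's type \cite{Rus}.

\begin{lemma}\label{lem:kernel}
Let $2\le\gamma\le\infty$. Let $\mathcal K(t,t')$ be a measurable family of compact operators on $L^2(\R^d)$ with $\|\mathcal K(t,t')\|_{\Sch^\gamma}\le a(t)b(t')$. Then the operator $F\mapsto\int\mathcal K(\cdot,t')F(t')\dd t'$ on $L^2(\R^{1+d})$ has $\Sch^\gamma$ norm at most $\|a\|_2\|b\|_2$.
\end{lemma}

\begin{proof}
For $\gamma=\infty$ use Cauchy--Schwarz, and for $\gamma=2$ use the formula for the Hilbert--Schmidt norm. In general write $\mathcal K=a(t)b(t')\,v|\mathcal K_0|$ in polar form, with $\|\mathcal K_0\|_{\Sch^\gamma}\le1$. The kernels $a(t)b(t')\,v|\mathcal K_0|^{\gamma w/2}$ satisfy the hypothesis with exponent $\infty$ when $\operatorname{Re}w=0$, and with exponent $2$ when $\operatorname{Re}w=1$. Complex interpolation in Schatten classes \cite{Sim} at $w=2/\gamma$ gives the claim.
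\end{proof}

\begin{proposition}\label{prop:transfer}
Let $2\le\gamma\le\infty$, $1<r\le\gamma$, $1\le s\le\gamma$ and $p=r'$. Then \eqref{eq:goal} holds under either of the following hypotheses.

\emph{(a)} We have $r<\gamma$, and for all $t\ne0$
\[
 \norm{W_1S(t)W_2}_{\Sch^\gamma}\lesssim|t|^{-1/p}\norm{W_1}_{2s}\norm{W_2}_{2s}.
\]

\emph{(b)} We have $1<s<\infty$, and there are $1\le n\le d$ and $h>0$ such that, for all $t\ne0$ and all $(u_1,u_2)$ near $(1/s,1/s)$,
\[
 \norm{W_1S(t)W_2}_{\Sch^\gamma}\lesssim|t|^{-\frac1p-h(\frac{u_1+u_2}2-\frac1s)}
 \prod_{i=1}^2\norm{W_i}_{L^{2/u_i}(\R^n;L^{2s}(\R^{d-n}))}.
\]
\end{proposition}

The proof follows the atomic decomposition of Keel--Tao \cite{KT}, which was brought to orthonormal systems in \cite{BHLNS}. Disjointness of the atoms is what gives the $\ell^\gamma$ summation. For the critical exponent $\gamma=r$ under $L^1\to L^\infty$ hypotheses, compare \cite{HT,Gong,GHT}.

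\begin{proof}
\emph{Step 1. Dyadic pieces.}
Write $EE^*=\sum_{j\in\Z}T_j$, where $T_j$ is the part with $2^j\le|t-t'|<2^{j+1}$. Suppose that
\[
 \|W_1S(t)W_2\|_{\Sch^\gamma}\lesssim|t|^{-\kappa}\|W_1\|_{X_1}\|W_2\|_{X_2}
\]
for two norms $X_1,X_2$ on $\R^d$. We claim that, if $0\le v_i\le1$ and $\bar v:=(v_1+v_2)/2\ge1/\gamma$, then
\begin{equation}\label{eq:dyadic}
 \norm{W_1T_jW_2}_{\Sch^\gamma}\lesssim2^{j(1-\bar v-\kappa)}
 \norm{W_1}_{L_t^{2/v_1}X_1}\norm{W_2}_{L_t^{2/v_2}X_2}.
\end{equation}
Divide $\R$ into consecutive intervals $I_k$ of length $2^j$. The block $\mathbf 1_{I_k}W_1T_jW_2\mathbf 1_{I_l}$ vanishes unless $|k-l|\le2$. By Lemma~\ref{lem:kernel} and H\"older's inequality, its $\Sch^\gamma$ norm is at most a constant times
\[
 2^{j(1-\bar v-\kappa)}\norm{W_1}_{L^{2/v_1}(I_k;X_1)}\norm{W_2}_{L^{2/v_2}(I_l;X_2)}.
\]
For fixed $k-l$ the blocks form a direct sum, so their norms add in $\ell^\gamma$. H\"older's inequality in $k$ gives \eqref{eq:dyadic}.

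\emph{Step 2. A common form.}
Write $\R^{1+d}=Y_0\times Y_1\times Y_2$ as follows.
In case (a), $Y_0$ is a point, $Y_1=\R_t$ and $Y_2=\R^d$, and we set $u=1/r$ and $h=1$.
In case (b), $Y_0=\R_t$, $Y_1=\R^n$ and $Y_2=\R^{d-n}$, and we set $u=1/s$.
Put
\[
 \|W\|_{(v)}=\|W\|_{L^{2r}(Y_0;L^{2/v}(Y_1;L^{2s}(Y_2)))}.
\]
In both cases $\|W\|_{(u)}=\|W\|_{L^{2r}_tL^{2s}_z}$. By \eqref{eq:dyadic} there is $\varepsilon>0$ such that
\begin{equation}\label{eq:common}
 \norm{W_1T_jW_2}_{\Sch^\gamma}\lesssim2^{-jh(\varepsilon_1+\varepsilon_2)/2}
 \norm{W_1}_{(u+\varepsilon_1)}\norm{W_2}_{(u+\varepsilon_2)},\qquad|\varepsilon_i|\le\varepsilon.
\end{equation}

\emph{Step 3. Atoms.}
Let $F(y_0,y_1)=\|W(y_0,y_1,\cdot)\|_{L^{2s}(Y_2)}$, and let $F^*(y_0,\cdot)$ be its decreasing rearrangement in $y_1$. For $k\in\Z$, let $W^{(k)}$ be the restriction of $W$ to the set where
\[
 F^*(y_0,2^{k+1})<F(y_0,y_1)\le F^*(y_0,2^k).
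\]
These sets are disjoint, their $y_1$-sections have measure at most $2^{k+1}$, and $W=\sum_kW^{(k)}$ almost everywhere. Hence
\[
 \|W^{(k)}\|_{(u+\varepsilon_i)}\lesssim2^{k\varepsilon_i/2}c_k,\qquad
 c_k:=\|2^{ku/2}F^*(\cdot,2^k)\|_{L^{2r}(Y_0)}.
\]
For each $y_0$ we have $\sum_k2^kF^*(y_0,2^k)^{2/u}\lesssim\int F(y_0,y_1)^{2/u}\dd y_1$. Since $\gamma\ge r$ and $\gamma\ge1/u$, Minkowski's inequality gives $\|c\|_{\ell^{2\gamma}}\lesssim\|W\|_{(u)}$.

\emph{Step 4. Summation.}
Choosing the signs of $\varepsilon_i=\pm\varepsilon$ in \eqref{eq:common}, we obtain
\[
 \|W^{(k)}T_jW^{(l)}\|_{\Sch^\gamma}\lesssim2^{-\varepsilon(|k-hj|+|l-hj|)/2}c_kc_l .
\]
Summing in $j$ gives
$\|W^{(k)}EE^*W^{(l)}\|_{\Sch^\gamma}\lesssim2^{-\varepsilon|k-l|/4}c_kc_l$.
The atoms have disjoint supports, so for fixed $m$ the operators $W^{(k)}EE^*W^{(k+m)}$, $k\in\Z$, form a direct sum. Therefore
\[
 \norm{WEE^*W}_{\Sch^\gamma}\lesssim\sum_{m\in\Z}2^{-\varepsilon|m|/4}\norm{(c_kc_{k+m})_k}_{\ell^\gamma}
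 \lesssim\norm{c}_{\ell^{2\gamma}}^2\lesssim\norm{W}_{(u)}^2 .
\]
The series involved converge in $\Sch^2$, because $EE^*$ has a bounded kernel and $W$ is bounded with compact support.
\end{proof}

\section{Third-order equations with nonsingular symbol}\label{sec:cubic}

\subsection{The Hilbert--Schmidt estimate}

Let $\sigma(\omega)$ be the smallest singular value of $H(\omega)$.

\begin{lemma}\label{lem:HS}
Let $\Phi$ be any real polynomial of degree three, and put $V_i=|W_i|^2$. Then
\begin{equation}\label{eq:HS}
 \norm{W_1S(t)W_2}_{\Sch^2}^2\lesssim\int_{\R^d}
 \det\bigl(I+t^2H(\omega)^2\bigr)^{-1/4}\,|\widehat V_1(\omega)||\widehat V_2(\omega)|\dd\omega,
\end{equation}
with a constant depending only on $\psi$ and $d$. If $\Phi=\Phi_3$ and $\psi$ is supported in a closed ball that does not contain the origin, then the factor $\min\{1,(|t|\sigma(\omega))^{-1}\}$ may be inserted in the integral.
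\end{lemma}

\begin{proof}
Let $K_t$ be the convolution kernel of $S(t)$. The left side of \eqref{eq:HS} equals
\[
 \iint V_1(z)|K_t(z-z')|^2V_2(z')\dd z\dd z' .
\]
Up to a constant, the Fourier transform of $|K_t|^2$ is
\[
 m_t(\omega)=\int e^{it(\Phi(\zeta+\omega/2)-\Phi(\zeta-\omega/2))}b_\omega(\zeta)\dd\zeta,
 \qquad b_\omega(\zeta)=\psi\big(\zeta+\tfrac\omega2\big)^2\psi\big(\zeta-\tfrac\omega2\big)^2 .
\]
By Plancherel's theorem it suffices to bound $m_t$. The functions $b_\omega$ form a bounded subset of $C_c^\infty$. Since $\Phi$ is cubic,
\[
 \Phi\big(\zeta+\tfrac\omega2\big)-\Phi\big(\zeta-\tfrac\omega2\big)=\omega\cdot\nabla\Phi(\zeta)+\tfrac14\Phi_3(\omega).
\]
By \eqref{eq:polar}, this is $\frac12\zeta^TH(\omega)\zeta$ plus an affine function of $\zeta$.

Let $M$ be a real symmetric matrix, let $v\in\R^d$, and let $b$ range over a bounded subset of $C_c^\infty$. Then
\begin{equation}\label{eq:fresnel}
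 \Big|\int e^{i(\frac12\zeta^TM\zeta+v\cdot\zeta)}b(\zeta)\dd\zeta\Big|\lesssim\det(I+M^2)^{-1/4}.
\end{equation}
To see this, rotate so that $M$ is diagonal, with entries $\mu_i$. In the variables with $|\mu_i|\ge1$, use Parseval's identity and the Fourier transform of the Gaussian. This gives the factor $\prod_{|\mu_i|\ge1}|\mu_i|^{-1/2}$ times the $L^1$ norm of a partial Fourier transform of $b$. Integrate the other variables trivially. Taking $M=tH(\omega)$ proves \eqref{eq:HS}.

Under the additional assumptions we have $v=0$, and $b_\omega$ is supported in the same ball as $\psi$. Write $b_\omega=\zeta\cdot G$ with $G=\zeta b_\omega/|\zeta|^2$. If $M$ is invertible, integration by parts gives
\[
 \int e^{\frac i2\zeta^TM\zeta}\,b_\omega\dd\zeta=i\int e^{\frac i2\zeta^TM\zeta}\operatorname{div}(M^{-1}G)\dd\zeta .
\]
Applying \eqref{eq:fresnel} to the right side yields the extra factor $\|M^{-1}\|$.
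\end{proof}

\subsection{A Sobolev inequality for the Hessian determinant}

\begin{theorem}\label{thm:sobolev}
Let $\Phi_3$ be a nonsingular cubic form on $\R^d$, and let $0\le\alpha<1$. Then
\begin{equation}\label{eq:sobolev}
 \int_{\R^d}|\det H(\omega)|^{-\alpha}|\widehat V(\omega)|^2\dd\omega\lesssim\norm{V}_{L^{2/(1+\alpha)}(\R^d)}^2 .
\end{equation}
\end{theorem}

We prove a local statement for a class of matrix functions that is preserved by rescaling and by taking Schur complements. For a Euclidean space $Y$, let $\Sym(Y)$ be the space of symmetric bilinear forms on $Y$, with the Hilbert--Schmidt norm $|\cdot|$.

\begin{definition}
Let $0<\delta\le1$. The class $\mathcal F_j(n,\delta)$ consists of the $C^2$ maps $M$ from the ball $B(0,2)\subset\R^n$ to $\Sym(\R^j)$ with the following two properties.
\begin{enumerate}
\item $M$, $DM$ and $D^2M$ have norm at most $\delta^{-1}$.
\item For every $\omega\in B(0,2)$ and every subspace $Y\subset\R^j$, the linear map
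\[
 \R^n\ni v\longmapsto\bigl(DM(\omega)v\bigr)\big|_{Y\times Y}\in\Sym(Y)
\]
has at least $\dim Y$ singular values that are $\ge\delta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
Let $0\le\alpha<1$ and $\ell=2/(1+\alpha)$. For $M\in\mathcal F_j(n,\delta)$,
\[
 \int_{B(0,1)}|\det M(\omega)|^{-\alpha}|\widehat V(\omega)|^2\dd\omega\le C(j,n,\delta,\alpha)\norm{V}_{L^\ell(\R^n)}^2 .
\]
\end{lemma}

\begin{proof}
We use induction on $j$, for all $n$ and $\delta$ at once. For $j=0$ the determinant is $1$, and the claim follows from the H\"older and Hausdorff--Young inequalities. Let $j\ge1$. Implicit constants depend only on $j,n,\delta,\alpha$. Translations and rotations in $\omega$ do not change $\|V\|_\ell$.

\emph{Step 1. Reduction to fibres.}
Let $\varepsilon=\delta^2/100$. It suffices to estimate the integral over a ball $B(\omega_0,\varepsilon)$ with $|\omega_0|\le1$. On $B(\omega_0,4\varepsilon)$ we have $\|DM-DM(\omega_0)\|\le\delta/16$.

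Let $X\subset\R^n$ be the span of the right singular vectors of $DM(\omega_0)$ with singular value at least $\delta/4$, and put $k=\dim X$. Property (2) with $Y=\R^j$ shows that $k\ge j$. Write $\omega=\omega_0+(\xi,\eta)$, with $\xi\in X$ and $\eta\in X^\perp$. Fix $|\eta|\le\varepsilon$, and regard $M$ as a function of $\xi$ on the ball $|\xi|\le2\varepsilon$.

The restriction of $DM(\omega_0)$ to $X^\perp$ has norm at most $\delta/4$. By Weyl's perturbation inequality for singular values, property (2) therefore holds for the derivative in $\xi$ alone, with $\delta/2$ in place of $\delta$. Moreover,
\begin{equation}\label{eq:bilip}
 |M(\xi)-M(\xi')|\ge\frac\delta8|\xi-\xi'|.
\end{equation}
We shall prove, uniformly in $\eta$, that
\begin{equation}\label{eq:fibre}
 \int_{|\xi|\le\varepsilon}|\det M(\xi)|^{-\alpha}|\widehat g(\xi)|^2\dd\xi\lesssim\norm{g}_{L^\ell(\R^k)}^2 .
\end{equation}
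This is enough. Indeed, let $\widetilde V(x,\eta)$ be the Fourier transform of $V$ in the $X^\perp$ variables. Since $\ell\le2$, the Minkowski and Hausdorff--Young inequalities give
\[
 \int_{|\eta|\le\varepsilon}\|\widetilde V(\cdot,\eta)\|_{L^\ell_x}^2\dd\eta
 \le\Big\|\,\|\widetilde V(x,\cdot)\|_{L^2(|\eta|\le\varepsilon)}\Big\|_{L^\ell_x}^2\lesssim\norm{V}_\ell^2 .
\]

\emph{Step 2. One small ball.}
Let $|\xi_1|\le\varepsilon$, and suppose that $\tau:=|M(\xi_1)|>0$. Note that $\tau\le\delta^{-1}$. We claim that, for a small constant $c=c(j,\delta)>0$,
\begin{equation}\label{eq:ball}
 \int_{B(\xi_1,c\tau)}|\det M(\xi)|^{-\alpha}|\widehat g(\xi)|^2\dd\xi\lesssim\norm{g}_{L^\ell(\R^k)}^2 .
\end{equation}
Put $\widetilde M(w)=\tau^{-1}M(\xi_1+c\tau w)$ for $|w|<2$. If $2c/\delta\le\varepsilon$, then $\widetilde M$ is bounded in $C^2$ and has property (2) with constant $c\delta/2$. Since $|\widetilde M(0)|=1$, after conjugation by a constant orthogonal matrix we have
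\[
 \widetilde M=\begin{pmatrix}a&b^T\\ b&A\end{pmatrix},\qquad|a(0)|\ge j^{-1/2}.
\]
For small $c$ we then have $|a(w)|\ge j^{-1/2}/2$ for all $|w|<2$. Consider the Schur complement
\[
 M'=A-a^{-1}bb^T=G^T\widetilde MG,\qquad G=\begin{pmatrix}-a^{-1}b^T\\ I_{j-1}\end{pmatrix}.
\]
The first row of $\widetilde MG$ vanishes, and only the first row of $G$ depends on $w$. Thus the terms involving $DG$ drop out, and
\[
 DM'(w)v=G(w)^T\bigl(D\widetilde M(w)v\bigr)G(w).
\]
We have $|Gy|\ge|y|$ for all $y$. Hence, for every subspace $Y\subset\R^{j-1}$, the space $G(w)Y$ has the same dimension as $Y$, and
\[
 \big|(DM'(w)v)|_{Y\times Y}\big|\ge\big|(D\widetilde M(w)v)|_{G(w)Y\times G(w)Y}\big| .
\]
It follows that $M'\in\mathcal F_{j-1}(k,\delta')$, with $\delta'$ depending only on $j,n,\delta$. Also
\[
 |\det M(\xi_1+c\tau w)|=\tau^j|a(w)||\det M'(w)|\gtrsim\tau^j|\det M'(w)| .
\]
By the induction hypothesis and scaling, the left side of \eqref{eq:ball} is at most a constant times
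\[
 \tau^{-j\alpha}\,\tau^{k(2/\ell-1)}\|g\|_\ell^2=\tau^{(k-j)\alpha}\|g\|_\ell^2 .
\]
Since $k\ge j$ and $\tau\le\delta^{-1}$, this proves \eqref{eq:ball}.

\emph{Step 3. Summation over shells.}
Let $\xi_*$ minimize $|M|$ on the closed ball $|\xi|\le\varepsilon$. On that ball, \eqref{eq:bilip} gives
\[
 2|M(\xi)|\ge|M(\xi)-M(\xi_*)|\ge\frac\delta8|\xi-\xi_*| .
\]
For dyadic $\rho$, let
\[
 A_\rho=\{|\xi|\le\varepsilon:\ \rho/2<|\xi-\xi_*|\le\rho\}.
\]
On $A_\rho$ we have $|M|\ge\delta\rho/32$. So $A_\rho$ is covered by a bounded number of balls $B(\xi_1,c|M(\xi_1)|)$ with $\xi_1\in A_\rho$.

Let $Q_\rho$ be smooth Littlewood--Paley multipliers centred at $\xi_*$, with symbols equal to $1$ on $A_\rho$. Applying \eqref{eq:ball} to $Q_\rho g$, we bound the left side of \eqref{eq:fibre} by a constant times
\[
 \sum_\rho\norm{Q_\rho g}_\ell^2\le\Big\|\Big(\sum_\rho|Q_\rho g|^2\Big)^{1/2}\Big\|_\ell^2\lesssim\norm{g}_\ell^2 .
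\]
Here we used $1<\ell\le2$. This proves \eqref{eq:fibre} and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
Let $Y\subset\R^d$ be a subspace of dimension $i\ge1$. By \eqref{eq:polar}, the rank of the map $v\mapsto H(v)|_{Y\times Y}$ is the dimension of the span of the quadratic forms $\partial_1\Phi_3|_Y,\dots,\partial_d\Phi_3|_Y$. Suppose this dimension were at most $i-1$. Then the forms would have a common nonzero zero in the complexification of $Y$, because $i-1$ hypersurfaces in $\mathbb P^{i-1}(\C)$ always meet. This contradicts nonsingularity.

So the rank is at least $\dim Y$. By compactness of the Grassmannians, $H\in\mathcal F_d(d,\delta)$ for some $\delta>0$. Lemma~\ref{lem:local} gives \eqref{eq:sobolev} with the integral restricted to $B(0,1)$. Since $\det H$ is homogeneous of degree $d$, scaling gives the same bound on $B(0,R)$ with the same constant. Let $R\to\infty$.
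\end{proof}

\subsection{Proof of Theorem~\ref{thm:cubic}: sufficiency}

In low dimensions, large $q$ requires the following elementary dispersive estimate. For $d=2$ it is contained in \cite{BKS}.

\begin{lemma}\label{lem:disp}
Let $d\le3$, and let $\Phi$ be a real cubic form. Suppose either that $\Phi$ is nonsingular, or that $\operatorname{rank}H(\zeta)\ge2$ and $\nabla\Phi(\zeta)\ne0$ for all real $\zeta\ne0$. Then $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-d/3}$.
\end{lemma}

\begin{proof}
By scaling, take $t=1$. Suppose that the second alternative holds. The part of the kernel with frequency $\lambda\ge1$ is a constant times
\[
 \lambda^d\int e^{i\lambda^3(\Phi(\zeta)+\lambda^{-2}z\cdot\zeta)}\chi(\zeta)\dd\zeta,
\]
where $\chi$ is a smooth annular cutoff. Stationary phase in two variables \cite{Lit} bounds this by $C\lambda^{d-3}\le C$. Unless $|z|\sim\lambda^2$, integration by parts bounds it by $C\lambda^{-1}$. The sum over dyadic $\lambda$ is therefore bounded, and so is the low-frequency part.

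Now let $\Phi$ be nonsingular, and use induction on $d$. For $d=1$ the kernel is an Airy function. For $d\ge2$, by the first paragraph and \eqref{eq:polar}, we may assume that $H(\zeta_0)$ has rank one for some real $\zeta_0$. Let $Y$ be its kernel. By \eqref{eq:polar}, $\zeta_0\notin Y$, and
\[
 \Phi(x\zeta_0+y)=x^3\Phi(\zeta_0)+\Phi(y),\qquad x\in\R,\ y\in Y .
\]
Both summands are nonsingular. The kernel is thus a product of two bounded kernels of lower dimension.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:cubic}]
Fix a real $\psi\in C_c^\infty$ equal to $1$ near the origin. We prove \eqref{eq:goal} with a constant independent of the lower-order terms. Rescaling replaces $\Phi$ by $N^{-3}\Phi(N\cdot)$, which has the same cubic part. So the system estimate then holds for $U(t)\psi(D/N)$ uniformly in $N$, and Fatou's lemma gives \eqref{eq:main}.

\emph{Step 1. Fixed-time estimates.}
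Write $\bar u=(u_1+u_2)/2$. Let $0<\alpha_i<1$ with $\alpha_1+\alpha_2=1$. By Lemma~\ref{lem:HS} and Cauchy--Schwarz,
\[
 \norm{W_1S(t)W_2}_{\Sch^2}^2\lesssim|t|^{-d/2}\prod_{i=1}^2\Big(\int|\det H|^{-\alpha_i}|\widehat V_i|^2\dd\omega\Big)^{1/2}.
\]
Theorem~\ref{thm:sobolev}, with $u_i=(1+\alpha_i)/2$, now gives
\begin{equation}\label{eq:F1}
 \norm{W_1S(t)W_2}_{\Sch^2}\lesssim|t|^{-d/4}\norm{W_1}_{2/u_1}\norm{W_2}_{2/u_2},
 \qquad\bar u=\tfrac34,\quad\tfrac12<u_i<1 .
\end{equation}
We also have the trivial bound
\begin{equation}\label{eq:F0}
 \norm{W_1S(t)W_2}_{\Sch^\infty}\lesssim\norm{W_1}_\infty\norm{W_2}_\infty .
\end{equation}
If $d\le3$ and $\Phi=\Phi_3$, then Lemma~\ref{lem:disp} gives
\begin{equation}\label{eq:F2}
 \norm{W_1S(t)W_2}_{\Sch^2}\lesssim|t|^{-d/3}\norm{W_1}_2\norm{W_2}_2 .
\end{equation}
Interpolate \eqref{eq:F1} with \eqref{eq:F0} or \eqref{eq:F2}, and use the inclusions between Schatten classes. We obtain
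\begin{equation}\label{eq:F}
 \norm{W_1S(t)W_2}_{\Sch^\gamma}\lesssim|t|^{-d\bar u/3}\norm{W_1}_{2/u_1}\norm{W_2}_{2/u_2},
 \qquad\gamma\ge\max\Big\{2,\frac3{2\bar u}\Big\},
\end{equation}
for $(u_1,u_2)$ close to the diagonal. This holds for $0<\bar u\le3/4$ in general, and for $0<\bar u<1$ when \eqref{eq:F2} is available.

\emph{Step 2. The three cases.}
On the scaling line, $1/p=d/(3s)$. At $q=q_d$ we have $s=(d+2)/3\ge4/3$ and $r=3s/2=(d+2)/2$.

If $q<q_d$, take $\gamma=3s/2$, which corresponds to $\beta=3q/(q+2)$. Then $s>4/3$ and $r<\gamma$. If $q=q_d$, take any $\gamma>r$. In both cases \eqref{eq:F} with $u_1=u_2=1/s$ is hypothesis (a) of Proposition~\ref{prop:transfer}.

If $q>q_d$, take $\gamma=r$, which corresponds to $\beta=p$. Then $\gamma>\max\{2,3s/2\}$. When $d\ge4$, the condition $p>1$ forces $s>d/3\ge4/3$. When $d\le3$, either $s>4/3$, or $q\ge4$ and \eqref{eq:F2} is available. So \eqref{eq:F} holds for all $(u_1,u_2)$ near $(1/s,1/s)$. This is hypothesis (b), with $n=d$ and $h=d/3$.

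Smaller $\beta$ follow from the inclusions between Schatten classes.
\end{proof}

For Remark~\ref{rem:endpoints} with $d\ge5$, apply hypothesis (b) with $r=\gamma=\infty$ and $s=d/3>4/3$. For $d=2$, apply hypothesis (a) with \eqref{eq:F2}, $s=1$ and $\gamma>r=3$. The passage from \eqref{eq:goal} to the system estimate is unchanged at these exponents.

\subsection{Necessary conditions}\label{sec:nec}

We use \cite[Lemma~3.3]{JXZ}, which extends \cite[Proposition~9]{BLN}. It states the following. Let $\Phi$ be $C^1$ on a bounded open set $\Omega$, with gradient not identically zero, and let $q<\infty$. If the system estimate holds for data with Fourier support in $\Omega$, then \eqref{eq:nec} holds.

This gives the necessity of \eqref{eq:range}, apart from the failure of $\beta=p$ at $q=q_d$. For that case we adapt the semiclassical arguments of \cite{FLLS,BBGL}.

\begin{proposition}\label{prop:corner}
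Let $d\ge2$, and let $\Phi$ be a real polynomial of degree three such that $\nabla\Phi_3\ne0$ on $\R^d\setminus\{0\}$. Then \eqref{eq:main} fails for $q=q_d$ and $\beta=p=(d+2)/d$.
\end{proposition}

\begin{proof}
Here $\gamma=r=1+d/2$ and $1/r+d/s=1+d/\gamma$. Fix $0\le V\in C_c^\infty(\R^{1+d})$ with $V\ge1$ on $[-2,2]\times B(0,2)$, and put
\[
 A_R=\int U(t)^*\,V(t/R,\cdot/R)\,U(t)\dd t .
\]
If \eqref{eq:main} held, Lemma~\ref{lem:dual} would give $\Tr A_R^\gamma\lesssim R^{\gamma+d}$.

Let $g$ be an $L^2$-normalized Gaussian, and put
\[
 g_{y,\zeta}(z)=R^{-d/4}g\bigl(R^{-1/2}(z-Ry)\bigr)e^{iz\cdot\zeta}.
\]
The coherent state resolution of the identity and Jensen's inequality give
\[
 \Tr A_R^\gamma\ge\Big(\frac R{2\pi}\Big)^d\iint\langle A_Rg_{y,\zeta},g_{y,\zeta}\rangle^\gamma\dd y\dd\zeta .
\]
Since $U(t)^*zU(t)=z-t\nabla\Phi(D)$, we have, for fixed $t,y,\zeta$,
\[
 \big\|\bigl(z/R-y+t\nabla\Phi(\zeta)\bigr)U(Rt)g_{y,\zeta}\big\|_{L^2_z}\to0\qquad(R\to\infty).
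\]
Consequently
\[
 R^{-1}\langle A_Rg_{y,\zeta},g_{y,\zeta}\rangle\to\int V(t,y-t\nabla\Phi(\zeta))\dd t=:J(y,\zeta),
\]
and Fatou's lemma yields $J\in L^\gamma(\R^{2d})$.

For large $\zeta$, the vector $v=\nabla\Phi(\zeta)$ satisfies $|v|\sim|\zeta|^2$. We have $J(y,\zeta)\ge|v|^{-1}$ whenever $y$ is within distance $1$ of the segment $[-v,v]$. The set of such $y$ has measure $\gtrsim|v|$. Thus
\[
 \int J(y,\zeta)^\gamma\dd y\gtrsim|v|^{1-\gamma}\sim|\zeta|^{-d},
\]
which is not integrable at infinity. This is a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:cubic} is complete.

\section{The Zakharov--Kuznetsov equation}\label{sec:ZK}

For $d=2$ the form $\Phi_{\ZK}$ has three distinct complex linear factors. It is therefore nonsingular, and Theorem~\ref{thm:cubic} applies. In the rest of this section $d\ge3$.

\subsection{An anisotropic Hilbert--Schmidt estimate}

Write $\omega=(\omega_1,\omega')$. Then
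\[
 H(\omega)=2\begin{pmatrix}3\omega_1&\omega'^T\\ \omega'&\omega_1I_{d-1}\end{pmatrix}.
\]
Its eigenvalues are $2\omega_1$, with multiplicity $d-2$, and $2(2\omega_1\pm|\omega|)$. Put
\[
 c_0=0,\qquad c_{\pm1}(\omega')=\pm|\omega'|/\sqrt3,\qquad
 \varrho(\omega)=\min_{\nu\in\{0,\pm1\}}|\omega_1-c_\nu(\omega')| .
\]
We have
\[
 \max\bigl\{|\omega_1|,\big|2|\omega_1|-|\omega|\big|\bigr\}\ge\frac{|\omega|}3,\qquad
 \big|2|\omega_1|-|\omega|\big|=\frac{\big|3\omega_1^2-|\omega'|^2\big|}{2|\omega_1|+|\omega|}.
\]
Hence
\begin{equation}\label{eq:sing}
 H(\omega)\text{ has two singular values}\gtrsim|\omega|,\qquad\text{and}\qquad\sigma(\omega)\gtrsim\varrho(\omega).
\end{equation}

\begin{lemma}\label{lem:mixed}
Let $0\le\alpha,\alpha'<1$. For every measurable function $c:\R^{d-1}\to\R$,
\[
 \int_{\R^d}\frac{|\widehat V(\omega)|^2}{|\omega_1-c(\omega')|^{\alpha}\,|\omega'|^{(d-1)\alpha'}}\dd\omega
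 \lesssim\norm{V}_{L_x^{2/(1+\alpha)}L_y^{2/(1+\alpha')}}^2 .
\]
\end{lemma}

\begin{proof}
Let $\ell=2/(1+\alpha)$, and let $\widetilde V(x,\omega')$ be the Fourier transform of $V$ in $y$. Apply the one-dimensional Hardy--Littlewood--Sobolev inequality to $e^{-ic(\omega')x}\widetilde V(x,\omega')$. It bounds the integral by a constant times
\[
 \int|\omega'|^{-(d-1)\alpha'}\|\widetilde V(\cdot,\omega')\|_{L^\ell_x}^2\dd\omega'
 \le\Big\|\,\big\||D_y|^{-(d-1)\alpha'/2}V\big\|_{L^2_y}\Big\|_{L^\ell_x}^2 ,
\]
where we used Minkowski's inequality and $\ell\le2$. Now apply the Hardy--Littlewood--Sobolev inequality in $y$.
\end{proof}

\begin{lemma}\label{lem:ZKHS}
Let $\psi$ be supported in a closed ball that does not contain the origin, and put $s_0=2(d-1)/d$. Then, for $1/2\le u_1,u_2<1$ and $\bar u=(u_1+u_2)/2$,
\begin{equation}\label{eq:Z1}
 \norm{W_1S(t)W_2}_{\Sch^2}\lesssim|t|^{-\bar u}\prod_{i=1}^2\norm{W_i}_{L_x^{2/u_i}L_y^{2s_0}} .
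\end{equation}
Moreover,
\begin{equation}\label{eq:Z2}
 \norm{W_1S(t)W_2}_{\Sch^2}\lesssim|t|^{-1}\norm{W_1}_2\norm{W_2}_2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha_i=2u_i-1\in[0,1)$ and $\theta=(\alpha_1+\alpha_2)/2$. By \eqref{eq:sing}, the weight in the second part of Lemma~\ref{lem:HS} is at most a constant times
\[
 |t\omega|^{-1}\min\{1,|t\varrho(\omega)|^{-1}\}
 \le|t|^{-1-\theta}\,|\omega'|^{-1}\sum_{\nu}|\omega_1-c_\nu(\omega')|^{-\theta}.
\]
Apply Cauchy--Schwarz, and then Lemma~\ref{lem:mixed} with $\alpha=\alpha_i$ and $\alpha'=1/(d-1)$. Since $(1+\theta)/2=\bar u$ and $2/(1+\alpha')=s_0$, this gives \eqref{eq:Z1}.

The Hessian has rank at least two on the support of $\psi$. Stationary phase \cite{Lit} therefore bounds the kernel of $S(t)$ by $C|t|^{-1}$, which gives \eqref{eq:Z2}.
\end{proof}

The gain in \eqref{eq:Z1} is that the exponents in $x$ vary freely while the exponent in $y$ stays fixed. This is what allows us to reach the point where $\beta_*=p$.

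\subsection{Proof of Theorem~\ref{thm:ZK}: sufficiency}

\begin{proof}[Proof of part \emph{(i)} for $d=3$]
Nonsingularity entered the proof of Theorem~\ref{thm:cubic} only through \eqref{eq:sobolev}, Lemma~\ref{lem:disp} and Proposition~\ref{prop:corner}. The last two apply to $\Phi_{\ZK}$, by \eqref{eq:sing} and because $\partial_1\Phi_{\ZK}(\zeta)\ge|\zeta|^2$. When $d=3$, \eqref{eq:sing} gives
\[
 |\det H(\omega)|^{-\alpha}\lesssim|\omega'|^{-2\alpha}\sum_\nu|\omega_1-c_\nu(\omega')|^{-\alpha}.
\]
So \eqref{eq:sobolev} follows from Lemma~\ref{lem:mixed} with $\alpha'=\alpha$. This proves both directions of part (i).
\end{proof}

\begin{proof}[Proof of sufficiency in part \emph{(ii)}]
By scaling we may take $N=1$. It suffices to treat $\beta=\min\{\beta_*,p\}$.

\emph{Step 1. The line $1/p+1/q=1$.}
Let $1<p<\infty$. On this line $s=p$, and
\[
 \gamma=\max\Big\{\frac{ds}{d-1},\,r\Big\}\ge\max\{s,r\}\ge2 .
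\]
Split $\psi_0$ into finitely many pieces $\psi$ as in Lemma~\ref{lem:ZKHS}. Since $\|WEE^*W\|_{\Sch^\gamma}=\|WE\|_{\Sch^{2\gamma}}^2$, it suffices to prove \eqref{eq:goal} for each piece.

If $s\ge s_0$, interpolate \eqref{eq:Z1} and \eqref{eq:F0}, with weight $s_0/s$ on \eqref{eq:Z1}. The resulting Schatten exponent is $2s/s_0=ds/(d-1)\le\gamma$. If $s<s_0$, interpolate \eqref{eq:Z1} and \eqref{eq:Z2} so that the exponent in $y$ becomes $2s$. The Schatten exponent is then $2\le\gamma$.

Since $1/2<1/s_0<1$, the pair $(u_1,u_2)$ in \eqref{eq:Z1} ranges over a neighbourhood of $(1/s_0,1/s_0)$. In both cases we therefore obtain
\[
 \norm{W_1S(t)W_2}_{\Sch^\gamma}\lesssim|t|^{-\bar u}\prod_{i=1}^2\norm{W_i}_{L_x^{2/u_i}L_y^{2s}}
\]
for all $(u_1,u_2)$ near $(1/s,1/s)$. This is hypothesis (b) of Proposition~\ref{prop:transfer}, with $n=1$ and $h=1$. Hence \eqref{eq:ZK} holds on the open line. This includes the point
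\[
 \Big(\frac1q,\frac1p\Big)=B:=\Big(\frac{d-1}{2d-1},\frac d{2d-1}\Big),
\]
at which $\beta_*=p$.

\emph{Step 2. The region $\beta_*\le p$.}
This is the triangle with vertices $B$, $(1,0)$ and $(0,0)$ in the $(1/q,1/p)$ plane. At $(1,0)$ the estimate holds with $\beta=1$, by conservation of the $L^2$ norm. For the vertex $(0,0)$, write $U_{\ZK}(t)P_1f_j(z)=\langle f_j,k_{t,z}\rangle$, where $\|k_{t,z}\|_2\lesssim1$. Then
\[
 \sum_j|U_{\ZK}(t)P_1f_j(z)|^2\le C_B(f)\|k_{t,z}\|_2^2\lesssim C_B(f),
\]
which is the estimate with $\beta=\infty$. The function $1/\beta_*$ is affine in $(1/q,1/p)$. So complex interpolation of the linear map $\lambda\mapsto\sum_j\lambda_j|U_{\ZK}(t)P_1f_j|^2$ gives \eqref{eq:ZK} with $\beta=\beta_*$ on the whole triangle.

\emph{Step 3. The region $\beta_*>p$.}
Keep $p$ fixed, and decrease $q$ until either $\beta_*=p$ or $1/p+1/q=1$. At that point the estimate holds with $\beta=p$, by Step 1 or Step 2. For each $t$, the density $\sum_j\lambda_j|U_{\ZK}(t)P_1f_j|^2$ has Fourier support in $\{|\omega|\le4\}$. Bernstein's inequality therefore gives the estimate for the original $q$.
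\end{proof}

\subsection{Necessary conditions}

The condition $\beta\le\min\{\beta_*,p\}$ follows from the lemma of \cite{JXZ} quoted in Section~\ref{sec:nec}, applied to a small ball on which $\psi_0=1$.

It remains to show that $1/p+1/q\le1$ is necessary. Fix a unit vector $\eta_0\in\R^{d-1}$. For large $T$, let $\widehat f$ be the $L^2$-normalized indicator function of
\[
 \{|\zeta_1|\le T^{-1},\ |\zeta'-\eta_0|\le1/10\}.
\]
Then $P_1f=f$. For a small constant $c>0$ we have $|U_{\ZK}(t)f(x,y)|^2\gtrsim T^{-1}$ whenever $|t|,|x|\le cT$ and $|y|\le c$. Thus \eqref{eq:ZK} implies $T^{-1+1/p+1/q}\lesssim1$. Letting $T\to\infty$ completes the proof of Theorem~\ref{thm:ZK}. \qed

\begin{thebibliography}{BHLNS}

\bibitem[BBGL]{BBGL}
J. Bennett, N. Bez, S. Guti\'errez and S. Lee,
\emph{On the Strichartz estimates for the kinetic transport equation},
Comm. Partial Differential Equations \textbf{39} (2014).

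\bibitem[BBGNO]{BBGNO}
J. Bennett, N. Bez, S. Guti\'errez, S. Nakamura and I. Oliveira,
\emph{Mizohata--Takeuchi inequalities for orthonormal systems}, arXiv:2506.03783.

\bibitem[BHLNS]{BHLNS}
N. Bez, Y. Hong, S. Lee, S. Nakamura and Y. Sawano,
\emph{On the Strichartz estimates for orthonormal systems of initial data with regularity},
Adv. Math. \textbf{354} (2019).

\bibitem[BKS]{BKS}
M. Ben-Artzi, H. Koch and J.-C. Saut,
\emph{Dispersion estimates for third order equations in two dimensions},
Comm. Partial Differential Equations \textbf{28} (2003).

\bibitem[BKSh]{BKSh}
N. Bez, S. Kinoshita and S. Shiraki,
\emph{A note on Strichartz estimates for the wave equation with orthonormal initial data},
RIMS K\^oky\^uroku Bessatsu \textbf{B97} (2025), 83--101.

\bibitem[BLN]{BLN}
N. Bez, S. Lee and S. Nakamura,
\emph{Strichartz estimates for orthonormal families of initial data and weighted oscillatory integral estimates},
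Forum Math. Sigma \textbf{9} (2021).

\bibitem[CHP]{CHP}
T. Chen, Y. Hong and N. Pavlovi\'c,
\emph{Global well-posedness of the NLS system for infinitely many fermions},
Arch. Ration. Mech. Anal. \textbf{224} (2017).

\bibitem[Dav]{Dav}
H. Davenport, \emph{Cubic forms in sixteen variables},
Proc. Roy. Soc. London Ser. A \textbf{272} (1963).

\bibitem[FLLS]{FLLS}
R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer,
\emph{Strichartz inequality for orthonormal functions},
J. Eur. Math. Soc. \textbf{16} (2014).

\bibitem[FS]{FS}
R. L. Frank and J. Sabin,
\emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates},
Amer. J. Math. \textbf{139} (2017).

\bibitem[GHT]{GHT}
Y. Gong, S. Hadama and S. Toyoshima,
\emph{Sharp orthonormal Strichartz estimates for the Schr\"odinger equation in all remaining cases}, arXiv:2611.23797.

\bibitem[Gon]{Gong}
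Y. Gong, \emph{Critical Strichartz estimates for orthonormal systems}, arXiv:2608.22805.

\bibitem[HT]{HT}
S. Hadama and S. Toyoshima,
\emph{Endpoint orthonormal Strichartz estimates}, arXiv:2608.21823.

\bibitem[JXZ]{JXZ}
H. Ji, L. Xu and A. Zhang,
\emph{Almost-orthogonal Strichartz estimates and radial improvements}, arXiv:2609.30726.

\bibitem[KT]{KT}
M. Keel and T. Tao, \emph{Endpoint Strichartz estimates},
Amer. J. Math. \textbf{120} (1998).

\bibitem[Lit]{Lit}
W. Littman,
\emph{Fourier transforms of surface-carried measures and differentiability of surface averages},
Bull. Amer. Math. Soc. \textbf{69} (1963).

\bibitem[RM]{RM}
S. L. Rydin Myerson, \emph{Systems of cubic forms in many variables},
J. Reine Angew. Math. \textbf{757} (2019).

\bibitem[Rus]{Rus}
B. Russo, \emph{On the Hausdorff--Young theorem for integral operators},
Pacific J. Math. \textbf{68} (1977).

\bibitem[Sim]{Sim}
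B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem[Str]{Str}
R. S. Strichartz,
\emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations},
Duke Math. J. \textbf{44} (1977).

\end{thebibliography}

\end{document}
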